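\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}

\title{Non-rigid del Pezzo fibrations of degree two via the generic fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ahmadinezhad showed that exactly thirteen families of degree $2$ del Pezzo fibrations in $\P(1,1,1,2)$ bundles over $\P^1$ inherit a Sarkisov link of type III or IV from the bundle. We give a short proof. The list is obtained by solving four inequalities, and the Picard number is read off from a single pencil of surfaces. We also verify that the two ends of each link are not square birational.
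\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The minimal model program turns a uniruled complex $3$-fold into a Mori fibre space, and one wants to know when the result is unique.

\begin{defi}
A contraction $X\to Z$ of normal projective varieties with $\dim Z<\dim X$ is a \emph{Mori fibre space} if $X$ is $\Q$-factorial and terminal, $-K_X$ is relatively ample and $\rho(X)=\rho(Z)+1$.
\end{defi}

\begin{defi}\label{rigid}
A birational map between Mori fibre spaces is \emph{square} if it covers a birational map of the bases and induces an isomorphism of the generic fibres. We call $X\to Z$ \emph{birationally rigid} if every birational map from $X$ to a Mori fibre space becomes square after composition with a birational selfmap of $X$.
\end{defi}

Rigidity of smooth del Pezzo fibrations of degree $2$ was studied by Pukhlikov~\cite{Pu1} and Grinenko~\cite{Gr}. Brown, Corti and Zucconi~\cite{BCZ} constructed links from cubic fibrations by restricting the $2$-ray game of an ambient scroll. Ahmadinezhad~\cite{Ah} classified the links that arise in this way in degree $2$, where the $3$-fold usually has points of index $2$. His result is Theorem~\ref{main} below. The later work of Abban and Krylov~\cite{AK} on the rigid cases refers to~\cite{Ah} for this list, and we know of no other proof. The separate result of~\cite{Ah} on cubic fibrations over $\P^2$ is not discussed here.

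The proof in~\cite{Ah} runs through three normal forms of the bundle, the possible first steps of the game, and the partitions of a sum of weights. It computes the Picard group by a Lefschetz theorem from stratified Morse theory and a vanishing theorem. We replace all of this by arguments on the generic fibre $S$. If $X\to\P^1$ is a Mori fibre space, then $S$ is smooth and contains no line. This gives three inequalities on the weights, and the last step of the link gives a fourth. There are fifteen solutions, and in two of them $S$ visibly contains a line. For the other thirteen we write down a pencil whose generic member has Picard number one, and deform it. Two of the links end in another del Pezzo fibration of degree $2$. There non-rigidity requires a comparison of the two generic fibres, which is not made in~\cite{Ah} and which we supply in~\S\ref{nonrigid}.

The set-up, the table and the condition on $-K_X$ come from~\cite{Ah}, and the other three inequalities have counterparts among the failure criteria in Section~5 of that paper. Reading a flip from the weights of a $\C^*$ action is standard~\cite{Th,BCZ,Ah}. The pencil argument is Nagata's trick for class groups, combined with the usual description of the Picard number by monodromy (compare~\cite{CFST}). Lemma~\ref{local} adapts a weight argument for fibrewise maps of smooth fibrations due to Pukhlikov~\cite{Pu2} and Grinenko~\cite{Gr}; see also Park~\cite{Pa}. No statement of~\cite{Ah} is used in the proofs.

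\section{Construction}\label{construction}

Let $T=(\C^*)^2$ act on $\C^6$, with coordinates $u,v,x,y,z,t$, by the matrix
\[
\begin{pmatrix}1&1&-\alpha&-\beta&-\gamma&-\delta\\0&0&1&1&1&2\end{pmatrix},
\qquad \alpha\le\beta\le\gamma .
\]
Let $f$ be a form of bidegree $(-e,4)$ and put $\overline X=(f=0)\subset\C^6$. The shift
\begin{equation}\label{shift}
(\alpha,\beta,\gamma,\delta;e)\mapsto(\alpha+k,\beta+k,\gamma+k,\delta+2k;e+4k),\qquad k\in\Z,
\end{equation}
is only a change of coordinates on $T$. Outside Table~\ref{links} we therefore take $\alpha=0$, allowing $\delta$ to be negative. The coefficient in $f$ of a monomial $m=x^iy^jz^kt^l$, where $i+j+k+2l=4$, is then a form in $u,v$ of degree
\[
d(m)=j\beta+k\gamma+l\delta-e .
\]
We call $m$ \emph{admissible} if $d(m)\ge0$.

The \emph{slope} of a bidegree $(-a,b)$ with $b>0$ is $a/b$, and $u,v$ have slope $-\infty$. Thus $x,y,z,t$ have slopes $0,\beta,\gamma,\delta/2$. We also write these four variables as $x_1,\dots,x_4$, ordered so that their slopes satisfy $s_1\le s_2\le s_3\le s_4$.

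We recall the $2$-ray game of a toric variety of rank two~\cite[Chapters~14--15]{CLS}. Let $s<s_3$ be a rational number other than $s_1,s_2$. Consider the points of $\C^6$ at which some variable of slope $<s$ and some variable of slope $>s$ are non-zero. Their quotient by $T$ is a projective $\Q$-factorial $4$-fold, on which the classes of slope $s$ are ample. For $s<s_1$ it is a $\P(1,1,1,2)$ bundle $\F$ over $\P^1_{u:v}$, smooth outside the curve $\Gamma=(x=y=z=0)$. The quotient changes only when $s$ crosses a \emph{wall}, that is, a value $s_i<s_3$. If there are $r$ walls, we get
\[
\P^1\longleftarrow\F=\F_0\dashrightarrow\cdots\dashrightarrow\F_r\stackrel{\Phi'}{\longrightarrow}\F',\qquad r\le2,
\]
where $\Phi'$ is the contraction defined by the classes of slope $s_3$. Let $X_i\subset\F_i$ be the hypersurface $f=0$ and let $Y=\Phi'(X_r)$. Restriction gives
\[
\P^1\stackrel{\varphi}{\longleftarrow}X=X_0\stackrel{\psi_1}{\dashrightarrow}\cdots\stackrel{\psi_r}{\dashrightarrow}X_r\stackrel{\varphi'}{\longrightarrow}Y .
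\]

\begin{defi}
The game of $\F$ \emph{restricts to a Sarkisov link} for $X$ if the $X_i$ are $\Q$-factorial terminal varieties, the $\psi_i$ are isomorphisms in codimension one, and $\varphi,\varphi'$ are contractions of $K$-negative extremal rays, with $\varphi'$ divisorial (type III) or of fibre type (type IV).
\end{defi}

If $X$ is normal, adjunction shows that $-K_X$ has bidegree $(-\kappa,1)$, where
\[
\kappa=\beta+\gamma+\delta-e-2 .
\]

\begin{lm}\label{sign}
Suppose that $X\dashrightarrow X_r$ is an isomorphism in codimension one of normal varieties, and that $X$ does not contain the surface $\Sigma=(x_3=x_4=0)$. Let $C$ be a curve contracted by $\varphi'$. Then $-K_{X_r}\cdot C>0$ if and only if $\kappa<s_3$.
\end{lm}

\begin{proof}
The set $X\setminus\Sigma$ is open in both $X$ and $X_r$, with complements of codimension at least two. So $-K_{X_r}$ also has bidegree $(-\kappa,1)$. The degree of the class $(-s,1)$ on $C$ is an affine function of $s$. It vanishes at $s_3$, and by ampleness it is positive just below $s_3$.
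\end{proof}

\section{Sarkisov links from $dP_2/\P^1$ hypersurfaces}

\subsection{The main result}
We write $dP_k$ for a del Pezzo surface of degree $k$.

\begin{theorem}\label{main}
Let $X\subset\F$ be a hypersurface of type $(\alpha,\beta,\gamma,\delta;e)$.
\begin{enumerate}[(1)]
\item If the $2$-ray game of $\F$ restricts to a Sarkisov link for $X$, then up to the shift~\eqref{shift} the type appears in Table~\ref{links}.
\item If $X$ is general of a type in Table~\ref{links}, then $X\to\P^1$ is a Mori fibre space with general fibre a $dP_2$, the game restricts to the Sarkisov link shown in the table, and $X$ is not birationally rigid.
\end{enumerate}
\end{theorem}

\begin{table}[ht]\footnotesize
\[
\begin{array}{cc||c|c|c|c}
\text{No.}&(\alpha,\beta,\gamma,\delta;e)&\psi_1&\psi_2&\varphi'&\text{new model}\\
\hline\hline
1&(0,0,0,0;-1)&&&\text{divisor to curve}&\P(1,1,1,2)\\
2&(0,0,0,1;0)&&&\text{divisor to curve}&Y_4\subset\P(1,1,1,2,2)\\
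3&(0,0,1,0;0)&&&\text{divisor to curve}&Y_4\subset\P(1,1,1,1,2)\\
4&(0,1,1,0;0)&2\text{ flops}&&\text{fibration}&dP_2/\P^1\\
5&(0,0,1,1;0)&4\text{ flops}&&\text{divisor to point}&Y_4\subset\P^4\\
6&(1,1,1,1;2)&\cong&&\text{fibration}&\text{conic bundle, }\Delta_8\subset\P^2\\
7&(0,1,1,1;1)&\text{flop}&\text{flip}&\text{fibration}&dP_3/\P^1\\
8&(0,1,1,2;2)&\text{flop}&&\text{fibration}&\text{conic bundle, }\Delta_{10}\subset\P(1,1,2)\\
9&(0,1,2,1;2)&\text{flop}&\cong&\text{divisor to point}&Y_6\subset\P(1,1,1,2,3)\\
10&(0,1,1,3;3)&\text{flop}&&\text{divisor to curve}&Y_6\subset\P(1,1,2,2,3)\\
11&(0,2,2,1;2)&\text{anti-flip}&\cong&\text{fibration}&dP_1/\P^1\\
12&(0,1,2,3;3)&\text{anti-flip}&\text{flop}&\text{divisor to point}&Y_5\subset\P(1,1,1,1,2)\\
13&(0,1,2,4;4)&\text{anti-flip}&\cong&\text{fibration}&dP_2/\P(1,2)
\end{array}
\]
\caption{The thirteen links. Here $\Delta_k$ is a discriminant curve of degree $k$.}\label{links}
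\end{table}

\begin{rmk}
Part (1) does not require $f$ to be general. In No.~3 the table of~\cite{Ah} calls the image of the divisor a line. More precisely, it is the curve of genus one lying over the line $u=v=0$ under the double cover $Y_4\to\P^3$.
\end{rmk}

Part (2) is proved in Section~\ref{general}, and part (1), independently, in Section~\ref{failing}.

\section{General hypersurfaces}\label{general}

Throughout this section $f$ is general of one of the thirteen types.

Let $w$ be one of $x,y,z,t$ and suppose that its bidegree is primitive. On the locus $w\ne0$ we may set $w=1$, and $T$ is reduced to a subgroup $G_w\cong\C^*$. Its weights on $(u,v,x,y,z,t;f)$ are
\begin{equation}\label{weights}
\begin{array}{ll}
G_x:&(1,\,1,\,0,\,-\beta,\,-\gamma,\,-\delta;\ -e),\\
G_y:&(1,\,1,\,\beta,\,0,\,\beta-\gamma,\,2\beta-\delta;\ 4\beta-e),\\
G_z:&(1,\,1,\,\gamma,\,\gamma-\beta,\,0,\,2\gamma-\delta;\ 4\gamma-e),\\
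G_t:&(2,\,2,\,\delta,\,\delta-2\beta,\,\delta-2\gamma,\,0;\ 4\delta-2e)\qquad(\delta\text{ odd}).
\end{array}
\end{equation}
A variable has positive, zero or negative weight according as its slope is less than, equal to or greater than that of $w$. Table~\ref{data} collects the numbers that we need. In each row $x_4$ has primitive bidegree, and
\begin{equation}\label{rows}
e\le2\delta,\qquad e\le4\beta,\qquad\kappa<s_3,\qquad\text{and}\quad e\le0\ \text{ or }\ e=\max(\gamma,\delta).
\end{equation}

\begin{table}[ht]\small
\[
\begin{array}{cc||c|c|c|c}
\text{No.}&(\beta,\gamma,\delta;e)&x_1,\dots,x_4\text{ by slope}&\kappa&s_3&\text{weights of }G_{x_4}\\
\hline\hline
1&(0,0,0;-1)&x=y=t=z&-1&0&(1,1,0,0,0,0;1)\\
2&(0,0,1;0)&x=y=z<t&-1&0&(2,2,1,1,1,0;4)\\
3&(0,1,0;0)&x=y=t<z&-1&0&(1,1,1,1,0,2;4)\\
4&(1,1,0;0)&x=t<y=z&0&1&(1,1,1,0,0,2;4)\\
5&(0,1,1;0)&x=y<t<z&0&1/2&(1,1,1,1,0,1;4)\\
6&(0,0,-1;-2)&t<x=y=z&-1&0&(1,1,0,0,0,1;2)\\
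7&(1,1,1;1)&x<t<y=z&0&1&(1,1,1,0,0,1;3)\\
8&(1,1,2;2)&x<y=t=z&0&1&(1,1,1,0,0,0;2)\\
9&(1,2,1;2)&x<t<y<z&0&1&(1,1,2,1,0,3;6)\\
10&(1,1,3;3)&x<y=z<t&0&1&(2,2,3,1,1,0;6)\\
11&(2,2,1;2)&x<t<y=z&1&2&(1,1,2,0,0,3;6)\\
12&(1,2,3;3)&x<y<t<z&1&3/2&(1,1,2,1,0,1;5)\\
13&(1,2,4;4)&x<y<t=z&1&2&(1,1,2,1,0,0;4)
\end{array}
\]
\caption{Numerical data, normalised by $\alpha=0$.}\label{data}
\end{table}

\subsection{Geometry of the links}\label{geometry}

\begin{lm}\label{smooth}
The only singularities of $X$ are $2\delta-e$ points of type $\frac12(1,1,1)$. Every fibre of $\varphi$ is reduced and irreducible, and the general fibre is a smooth $dP_2$.
\end{lm}

\begin{proof}
By~\eqref{rows}, the monomials $y^4,z^4,t^2$ are admissible. So the base locus of $|X|$ on $\F$ lies in the curve $y=z=t=0$. If $e\le0$, then $x^4$ is admissible too and there are no base points. Otherwise $f$ contains $x^3z$ or $x^2t$ with a constant coefficient, so $\partial f/\partial z$ or $\partial f/\partial t$ has no zero on this curve. By Bertini's theorem, $\overline X$ is smooth at all points lying over $X$.

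The torus acts freely except over $\Gamma$. The $3$-fold meets $\Gamma$ at the simple zeros of the coefficient of $t^2$, where it is locally $\C^3_{x,y,z}/\pm1$. Hence the general fibre is a smooth quartic in $\P(1,1,1,2)$, that is, a $dP_2$.

Suppose that the equation of a fibre, say over $(u_0:1)$, is a product $gh$ of forms of positive degree. The three forms $g$, $h$ and $\partial f/\partial u$ have a common zero in the $3$-fold $\P(1,1,1,2)$ over $(u_0:1)$. There $\overline X$ is singular, a contradiction.
\end{proof}

\begin{lm}\label{walls}
The maps $\psi_i$ are as in Table~\ref{links}. They are isomorphisms in codimension one, and all singularities of the $X_i$ are of type $\frac12(1,1,1)$.
\end{lm}

\begin{proof}
Fix a wall $s$. A \emph{centre} is a non-zero $T$-orbit in $\overline X$ on which all variables of slope other than $s$ vanish. When we cross the wall, the orbits that are removed have all variables of slope $>s$ equal to zero, and those that are added have all variables of slope $<s$ equal to zero. Each of these orbits has a centre in its closure. So the crossing is an isomorphism if there is no centre, and otherwise it can be studied near the centres.

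Let $p$ be a point of a centre at which $\overline X$ is smooth and $w=1$, where $w$ is a variable of primitive bidegree. Then $p$ is a smooth fixed point of $G_w$ on the affine $4$-fold $\overline X\cap(w=1)$. By Luna's slice theorem~\cite{Lu}, \'etale locally over the affine quotient, the action near $p$ is the linear action on the tangent space. The tangent weights are those of the five variables other than $w$, with one copy of the weight of $f$ deleted. We shall meet three cases. The weights $(1,1,-1,-1)$ give the Atiyah flop, which is smooth on both sides. The weights $(2,1,-1,-1)$ give the Francia flip, which has one point $\frac12(1,1,1)$ before the flip and is smooth after it. The weights $(1,1,-1,-2)$ give its inverse, the anti-flip. By Table~\ref{data} and~\eqref{weights}, the walls are as follows.
\begin{enumerate}[(a)]
\item \emph{The wall of $t$ in Nos.~6, 9, 11 and of $y$ in No.~13.} The coefficient of $t^2$, respectively $y^4$, is a non-zero constant. There is no centre.
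\item \emph{The wall of $x,t$ in No.~4 and of $x,y$ in No.~5.} The centres are the roots of a general form of degree $4$ in these two variables. There are $2$, respectively $4$, all simple and with $x\ne0$. The tangent weights are $(1,1,-1,-1)$.
\item \emph{The wall of $x$ in Nos.~7--13.} There is one centre. It is smooth because $e=\max(\gamma,\delta)$, so that $f$ contains $x^3z$ or $x^2t$. The tangent weights are $(1,1,-\beta,-\min(\gamma,\delta))$. This is a flop in Nos.~7--10 and an anti-flip in Nos.~11--13.
\item \emph{The wall of $t$ in No.~7 and of $y$ in No.~12.} There is one centre. It is smooth because the coefficient of $t^2$, respectively $y^4$, is linear in $u,v$. The tangent weights are $(2,1,-1,-1)$, respectively $(1,1,-1,-1)$.\qedhere
\end{enumerate}
\end{proof}

\begin{lm}\label{end}
The variety $Y$ is normal, $\varphi'$ has connected fibres, and both are as in Table~\ref{links}.
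\end{lm}

\begin{proof}
In No.~1 we have $f=ug_1-vg_2$, and $\varphi'$ is the blow-up of $\P(1,1,1,2)$ along the curve $g_1=g_2=0$. In the other cases we set $x_4=1$ and read the last column of Table~\ref{data}.

Suppose that $s_3<s_4$ (Nos.~2, 3, 5, 9, 10, 12). Then $\F'$ is the weighted projective space on the five positive weights, and $Y$ is the hypersurface $f|_{x_4=1}=0$. The map $\Phi'$ sends the divisor $x_4=0$ onto the coordinate subspace $\Pi$ of the variables of slope $s_3$, and it is an isomorphism over $\F'\setminus\Pi$. Hence $\varphi'$ contracts the divisor $x_4=0$ onto $Y\cap\Pi$. This is a quartic curve in the surface $\Pi$ in Nos.~2 and~3, the line $\Pi$ in No.~10, and a point otherwise. The hypersurface $Y$ is Cohen--Macaulay and, by Lemma~\ref{walls}, smooth in codimension one. So it is normal.

Suppose that $s_3=s_4$ (Nos.~4, 6, 7, 8, 11, 13). Then $\Phi'$ is the projection to the weighted projective space on the variables of slope $s_3$. Over $x_4\ne0$ it is a trivial bundle, whose fibre is the weighted projective space on the positive weights. The general fibre of $\varphi'$ is smooth by Lemma~\ref{walls}. It is a quartic in $\P(1,1,1,2)$ in Nos.~4 and~13, a cubic in $\P^3$ in No.~7, a sextic in $\P(1,1,2,3)$ in No.~11, and a plane conic in Nos.~6 and~8. In the last two cases $f$ is a quadratic form in $u,v,t$, respectively $u,v,x$, with diagonal entries of degrees $4,4,0$, respectively $4,4,2$. Its determinant has degree $8$, respectively $10$, and has no multiple factor since $X_r$ has isolated singularities.
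\end{proof}

\subsection{The Picard group}

\begin{prop}\label{picard}
The group $\Cl X$ has rank two.
\end{prop}

\begin{proof}
The fibres of $\varphi$ are reduced and irreducible, so it suffices to show that the generic fibre has Picard number one. Let $V$ be the space of forms of bidegree $(-e,4)$. We set $v=1$ and write $S_g$ for the surface over $\C(u)$ defined by $g\in V$.

\emph{One example.} Let $h$ be a general linear combination of the admissible monomials with constant coefficients. The surface $h=0$ is smooth by Lemma~\ref{smooth}. Put $w^n=z^4$, except in No.~2, where we put $w^n=t^2$. Then $d(w^n)>0$, so
\[
g_0=h+uw^n
\]
belongs to $V$, and $S_{g_0}$ is smooth. The form $h|_{w=0}$ is irreducible, because it specialises to an irreducible one: to $z^4+xy^3$ in No.~2, to $x^2t+y^4$ in No.~13, and to $t^2+xy^3$ in the other cases, where $e\le3\beta$. Thus $w=0$ is a prime divisor on $S_{g_0}$. Away from it we can solve the equation for $u$. Its complement is therefore a localisation of $\P(1,1,1,2)\setminus(w=0)$, which is $\A^3$ or $\A^3/\pm1$ and has finite class group. Hence $\Pic S_{g_0}$ has rank one.

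\emph{The general member.} Let $U\subset V\times\A^1$ be the Zariski open set of pairs $(g,u_0)$ for which the surface $g|_{u=u_0}=0$ is smooth, and let $U_g\subset\A^1$ be its fibre over $g$. The Picard groups of these del Pezzo surfaces form a local system on $U$. It is generated by the $(-1)$-curves, which form a finite \'etale cover of $U$. So if $U_g\neq\emptyset$, the Galois action on the geometric Picard group of $S_g$ is the monodromy action of $\pi_1(U_g)$, and the rank of $\Pic S_g$ is the rank of the invariants.

Choose finitely many loops generating $\pi_1(U_{g_0})$. For $g$ in a small ball around $g_0$, the same loops lie in $U_g$ and have the same monodromy. So the rank is one on this ball. On the other hand, over a dense Zariski open subset of $V$ the punctures of $U_g$ are constant in number and move continuously. There $U\to V$ is a topological fibre bundle, and the rank is constant. This open set meets the ball, so the constant is one.
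\end{proof}

\begin{cor}\label{link}
The game of $\F$ restricts to a Sarkisov link for $X$, from the Mori fibre space $X\to\P^1$ to the one shown in Table~\ref{links}.
\end{cor}

\begin{proof}
By Lemma~\ref{walls} and Proposition~\ref{picard}, each $X_i$ is $\Q$-factorial and terminal of Picard number two. So $\varphi$ and $\varphi'$ are contractions of extremal rays. The first is $K$-negative by Lemma~\ref{smooth}. The second is $K$-negative by Lemma~\ref{sign}: we have $\kappa<s_3$, and $\Sigma\not\subset X$ because one of the admissible monomials $y^4,z^4,t^2$ is non-zero on $\Sigma$. A divisorial contraction of a $K$-negative extremal ray preserves $\Q$-factoriality and terminality and lowers the Picard number by one~\cite[3.36 and 3.43]{KM}. So when $\varphi'$ is divisorial, $Y$ is a $\Q$-factorial terminal $3$-fold of Picard number one. It is uniruled, and hence Fano.
\end{proof}

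\subsection{Non-rigidity}\label{nonrigid}

By Definition~\ref{rigid}, it is enough to show that there is no square map between the two ends of the link. The dimension of the base or the degree of the generic fibre settles this, except in Nos.~4 and~13. A $dP_2$ is the anticanonical double cover of a plane. So in these two cases a square map would give an isomorphism of the base curves, together with a projective equivalence of the two branch quartics over the function field.

\begin{lm}\label{local}
Let $R$ be the local ring of a point of $\P^1$, with parameter $\pi$ and fraction field $K$. Let $B,B'\subset\P^2_R$ be the surfaces defined by quartic forms $g,g'$ not divisible by $\pi$. Suppose that $B$ has multiplicity at most $2$ at every closed point and that $B'$ is non-singular. Then any element of $\PGL_3(K)$ that identifies their generic fibres lies in $\PGL_3(R)$. In particular, if there is such an element, $B$ is non-singular.
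\end{lm}

\begin{proof}
By the Smith normal form, we can choose coordinates over $R$ and rescale $g'$ by a unit so that
\[
g(x,\pi^by,\pi^cz)=\pi^kg'(x,y,z),\qquad 0\le b\le c .
\]
Equivalently, $g'(\pi^cx,\pi^{c-b}y,z)=\pi^{4c-k}g(x,y,z)$. Suppose that $c\ge1$. The multiplicity of $B$ at $\pi=y=z=0$ is at most $2$, so $g$ has a term $(\text{unit})\cdot\pi^ix^{4-j-l}y^jz^l$ with $i+j+l\le2$. Hence $k\le i+jb+lc\le2c$. The same argument for $B'$ at $\pi=x=y=0$ gives $4c-k\le c$. Adding, we get $4c\le3c$, which is absurd. So $c=0$.
\end{proof}

\noindent\textbf{Family 13.} Write $f=at^2+qt+g$, where $a$ is a quartic in $u,v$. The branch quartic is $q^2-4ag$. Since $e=\delta$, all six quadratic monomials in $x,y,z$ occur in $q$, so $q$ is a smooth conic over each of the four roots of $a$. Over each root the surface $q^2-4ag=0$ therefore has multiplicity at most $2$, and it is singular at the points $a=q=g=0$.

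Over $z\ne0$ the other model $X_2$ is a quartic in $\A^1_t\times\P(1,1,1,2)$, with fibre coordinates $u,v,y,x$. The coefficient of $x^2$ is a polynomial of degree one in $t$. So away from two points of the base, $X_2$ is a double cover of a $\P^2$ bundle. There it is Gorenstein, hence smooth by Lemma~\ref{walls}, and its branch surface is non-singular. An isomorphism of the bases takes one of the four roots of $a$ outside these two points. By Lemma~\ref{local} at that root, there is no square map.

\medskip
\noindent\textbf{Family 4.} After completing the square in $t$, rescaling and translating $x$, we have $f=t^2-Q$ with
\[
Q=x^4+x^2Q_2+xQ_3+Q_4 ,
\]
where $Q_k$ is a general form of degree $k$ in $u,v$ and degree $k$ in $y,z$. The $3$-folds $X$ and $X_1$ are smooth. They are double covers of $\P^2$ bundles $W\to\P^1_{u:v}$ and $W'\to\P^1_{y:z}$, branched over the non-singular surfaces $Q=0$. By Lemma~\ref{local}, a square map gives an isomorphism $W\to W'$ that respects the fibrations and the branch surfaces.

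Both bundles have Cox ring $\C[u,v,x,y,z]$, so pull-back is an automorphism $\theta$ of this ring, preserving $Q$ up to a scalar. On degrees, $\theta$ sends the fibre class $\deg y$ to the fibre class $\deg u$, and it fixes the anticanonical class $3\deg x=3(\deg u+\deg y)$. So $\theta$ exchanges the spans of $u,v$ and of $y,z$, and $\theta(x)=cx+b$ with $c\in\C^*$ and $b$ bilinear. As $Q$ has no term in $x^3$, we get $b=0$. Thus the curve $Q_3=0$ in $\P^1\times\P^1$ is preserved by an automorphism exchanging the factors, which necessarily acts non-trivially on it. This is impossible, because it is a general curve of genus $4$ and has no non-trivial automorphism.

\medskip
Together with Corollary~\ref{link}, this proves Theorem~\ref{main}(2).\qed

\section{Failing cases}\label{failing}

Now the weights are arbitrary, with $0=\alpha\le\beta\le\gamma$, and $f$ need not be general. We assume that the game of $\F$ restricts to a Sarkisov link for $X$.

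\subsection{Elimination on the generic fibre}

\begin{lm}\label{inequalities}
The weights satisfy
\[
\mathrm{(I)}\ \ e\le2\delta,\qquad
\mathrm{(II)}\ \ e\le\max(\gamma,\delta),\qquad
\mathrm{(III)}\ \ e\le4\beta,\qquad
\mathrm{(IV)}\ \ \kappa<s_3 .
\]
Moreover, $(\beta,\gamma,\delta;e)$ is neither $(0,0,0;0)$ nor $(1,1,4;4)$.
\end{lm}

\begin{proof}
Terminal $3$-fold singularities are isolated, so the generic fibre $S$ of $\varphi$ is smooth. Being a Cartier divisor in $\P(1,1,1,2)$, it misses the singular point. So $t^2$ is admissible, which is (I). Since $S$ is not singular at $(1:0:0:0)$, one of $x^4,x^3y,x^3z,x^2t$ is admissible, which is (II).

As $\rho(X)=2$, every curve $C$ on $S$, defined over $\C(\P^1)$, is numerically proportional to $K_S$. Then $(K_S\cdot C)^2=2C^2$, so $C$ has even degree. In particular $S$ contains no \emph{line}, by which we mean a curve of anticanonical degree one. If $e>4\beta$, no monomial in $x,y$ alone is admissible, and $S$ contains the line $z=t=0$. This proves (III). For the type $(0,0,0;0)$ the surface $S$ is defined over $\C$, and so are its $56$ lines. For the type $(1,1,4;4)$ the form $f|_{t=0}$ lies in $\C[y,z]$. It has a linear factor $l$, and $S$ contains the line $l=t=0$.

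The generic fibre of $\Sigma\to\P^1$ either passes through the singular point of $\P(1,1,1,2)$ or is a line. Hence $\Sigma\not\subset X$, and Lemma~\ref{sign} gives (IV).
\end{proof}

\subsection{Solving the inequalities}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We solve (I)--(IV) and compare with Table~\ref{data}.

\medskip\noindent\emph{Case $\delta\le2\beta$.} Here $s_3=\beta$, and (IV) says that $e\ge\gamma+\delta-1$. With (I) this gives $\gamma\le\delta+1$, so $\delta\ge-1$.
\begin{itemize}
\item If $\delta=-1$, then $\beta=\gamma=0$ and $e=-2$. This is No.~6.
\item If $\delta=0$, then $\gamma-1\le e\le0$. We get Nos.~1, 3, 4 and the excluded type $(0,0,0;0)$.
\item If $\delta\ge1$, then $\gamma\ge\beta\ge1$, and (II) forces $\min(\gamma,\delta)=1$ and $e=\max(\gamma,\delta)$. For $\delta=1$ we have $\gamma\le2$, which gives Nos.~7, 9, 11. For $\delta>1$ we have $\beta=\gamma=1$ and $\delta=2$, which is No.~8.
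\end{itemize}

\medskip\noindent\emph{Case $\delta>2\beta$.} Here $s_3=\min(\gamma,\delta/2)$, and (IV) says that
\[
e\ge\beta+\delta-1\qquad\text{and}\qquad e>\beta+\gamma+\delta/2-2 .
\]
\begin{itemize}
\item If $\beta=0$, the first inequality and (III) give $\delta=1$ and $e=0$. The second gives $\gamma\le1$. We get Nos.~2 and~5.
\item If $\beta\ge1$, then $\delta\ge3$, and the second inequality gives $e>\gamma$. By (II) we have $e\le\delta$, so the first gives $\beta=1$ and $e=\delta$. Now $\delta\in\{3,4\}$ by (III), and $\gamma\in\{1,2\}$ by the second inequality. We get Nos.~10, 12, 13 and the excluded type $(1,1,4;4)$.\qedhere
\end{itemize}
\end{proof}

\end{document}
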